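\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of the density version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny showed that two sequences which are automatic in multiplicatively independent bases, and which differ only on a set of density zero, are periodic up to a set of density zero. We prove this directly from the definition of an automaton, using the pigeonhole principle and Kronecker's approximation theorem. Cobham's theorem is not needed, and we recover it as a corollary.
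\end{abstract}

\maketitle

\section{Introduction}

A sequence is $k$-automatic if a finite automaton can compute its $n$-th term by reading the base-$k$ digits of $n$. This property depends strongly on the base. Call two integers $k,l\geq 2$ \emph{multiplicatively independent} if $\log k/\log l$ is irrational. By a theorem of Cobham \cite{Cob69}, only the ultimately periodic sequences are automatic in two such bases. The purpose of this note is to give a short proof of the version of this theorem in which sets of density zero are disregarded.

A set $A\subset\NN_0$ is \emph{null} if its upper density
$$\bar d(A)=\limsup_{N\to\infty}\frac{|A\cap[0,N)|}{N}$$
is zero. A property holds \emph{almost everywhere}, or for \emph{almost all} $n$, if it fails only on a null set. The following result, due to Byszewski and Konieczny \cite{BK20}, settled a question of Deshouillers.

\begin{maintheorem*}
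Suppose that $a$ is a $k$-automatic sequence and $b$ is an $l$-automatic sequence, where $k,l\geq2$ are multiplicatively independent, and that $a(n)=b(n)$ for almost all $n$. Then there is a periodic sequence $c$ such that $a(n)=b(n)=c(n)$ for almost all $n$.
\end{maintheorem*}

The proof in \cite{BK20} is a reduction to Cobham's theorem. It compares the strongly connected components of the two automata by means of integers whose leading and trailing digits are prescribed in both bases. Konieczny \cite{Kon22} later obtained the result as a special case of a theorem on asymptotically automatic sequences. Byszewski, Konieczny, and Krawczyk \cite{BKK21} described all common factors of $a$ and $b$, relying on Fagnot's strengthening of Cobham's theorem.

The proof of Cobham's theorem itself was simplified by Hansel \cite{Han82}, and much further by Krebs \cite{Kre21}. Krebs takes nearly equal powers $K$ of $k$ and $L$ of $l$, and passes back and forth between the bases to find local periods of the form $(x-y)(K-L)$. These periods vary from one interval to the next, and a separate lemma glues them together. The method has been made quantitative \cite{MRSS19} and extended to lattices \cite{Bur26,CS26}. To our knowledge, every earlier proof of the Main Theorem either quotes a form of Cobham's theorem or adapts this construction.

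We use a counting argument instead. A block of $a$ of length $2K$ that occurs at a positive proportion of the multiples of $K$ must occur at many positions modulo $L$. But the number of blocks of $b$ of length $2L$ that occur at multiples of $L$ is bounded independently of $L$. So one block of $b$ contains two nearby copies of the block of $a$, and the latter is periodic. One period serves for all such blocks, so there is nothing to glue. We need neither Cobham's theorem nor any analysis of the components of an automaton.

Several ingredients are borrowed. Comparing overlapping blocks at two scales $K$ and $L$ is Krebs's idea, and Lemma \ref{lem:classes} is essentially his equation (1). The statement of Lemma \ref{lem:shift} is a special case of \cite[Theorem A]{Kon22}, and we follow that paper in treating shift invariance as an intermediate goal. From \cite{BK20} we take the devices of stabilising the action of the digit $0$ and of matching leading digits by Kronecker's theorem. What we believe to be new is the counting proof of Lemma \ref{lem:shift} and the short route from it to the Main Theorem.

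The note is organised as follows. Section 2 contains the definitions and two lemmas about a single base. The Main Theorem is proved in Section 3. In Section 4, which is not needed for that proof, we deduce the classical theorem of Cobham.

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Sequences are indexed by $\NN_0$, positions in a word are counted from $0$, and $a_{[i,j)}$ denotes the word $a(i)a(i+1)\cdots a(j-1)$.

\section{Preliminaries}

The only result quoted in the proof is \emph{Kronecker's theorem}, in the following form: if $k,l\geq2$ are multiplicatively independent and $0<\alpha<\beta$, then there are arbitrarily large $i,j\in\NN$ with $\alpha<k^i/l^j<\beta$. This expresses the density modulo $1$ of the multiples of the irrational number $\log k/\log l$; see \cite[Section 2.5]{AS03}.

For fixed $K\in\NN$, a property holds almost everywhere if and only if, for almost all $x$, it holds throughout $[xK,(x+1)K)$. The same is true for the intervals $[xK,(x+2)K)$. Indeed, in both cases the intervals have a fixed length and each $n\in\NN_0$ lies in one or two of them. We use this without further comment.

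A word $u=u_0\cdots u_{m-1}$ has \emph{period} $p\in\NN$ if $u_{z+p}=u_z$ for $0\leq z<m-p$. Every positive multiple of a period is a period. If $u$ occurs in a word $v$ at two positions $r<r'$, then $u$ has period $r'-r$, because $u_{z+r'-r}=v_{r'+z}=u_z$.

A sequence $a$ is \emph{$k$-automatic} if $a(n)=\tau(\delta(s_0,(n)_k))$ for all $n$. Here $(n)_k$ is the base-$k$ expansion of $n$, read from the most significant digit, and $s_0$, $\delta$, $\tau$ are the initial state, transition function and output map of a finite automaton. We put $s(n)=\delta(s_0,(n)_k)$. For $x,K\in\NN$ we define the \emph{block}
$$a[x,K]=a_{[xK,(x+2)K)}.$$

\begin{lemma}\label{lem:classes}
Let $a$ be $k$-automatic. There is a partition of $\NN$ into finitely many classes such that $a[x,K]=a[x',K]$ whenever $x,x'$ lie in the same class and $K$ is a power of $k$.
\end{lemma}

\begin{proof}
Classify $x$ by the pair $(s(x),s(x+1))$. The expansions of the integers in $[xk^e,(x+2)k^e)$ are the words $(x)_kw$ and $(x+1)_kw$, where $w$ runs over all strings of $e$ digits. Hence this pair determines $a[x,k^e]$ for every $e$.
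\end{proof}

We refer to these as the \emph{classes of $a$}, and call a class \emph{large} if it is not null. Since a finite union of null sets is null, almost every $x$ lies in a large class.

\begin{lemma}\label{lem:scales}
Let $a$ be $k$-automatic, let $q\in\NN$, and suppose that $a(n+q)=a(n)$ for almost all $n$. Then there is a power $K>1$ of $k$ such that, for almost every $x\in\NN$, the sequence $a$ agrees with a single $q$-periodic sequence $c_x$ on all of the intervals $[xK^i,(x+2)K^i)$, $i\geq1$.
\end{lemma}

\begin{proof}
Fix $h\in\NN$ with $k^h\geq q$. Let $x$ lie in a large class and let $e\geq h$. The block $a[x',k^e]$ has period $q$ for almost all $x'$, hence for some $x'$ in the class of $x$, and hence for $x'=x$. Thus $a$ agrees on $[xk^e,(x+2)k^e)$ with a $q$-periodic sequence $c_{x,e}$.

This sequence is determined by the residue $xk^e\bmod q$ and the word $a_{[xk^e,xk^e+q)}$, and that word is determined by the state $\delta(s(x),0^{e-h})$. So $c_{x,e}$ depends on $e$ only through the pair
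$$\bigl(k^e\bmod q,\ \delta(\,\cdot\,,0^{e-h})\bigr).$$
The pair takes finitely many values, and its value at $e$ determines its value at $e+1$. It is therefore ultimately periodic in $e$. If $t\geq h$ is a sufficiently large multiple of its period, then the pair is the same for $e=t,2t,3t,\dots$, and we take $K=k^t$.
\end{proof}

\section{Proof of the Main Theorem}

Throughout this section, $a$, $b$, $k$ and $l$ are as in the Main Theorem. We begin with the counting argument.

\begin{lemma}\label{lem:shift}
There is $q\in\NN$ such that $a(n+q)=a(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Choose $M\in\NN$ such that $b$ has at most $M$ classes and every large class of $a$ has upper density greater than $1/M$. Put $T=2M^2$. By Kronecker's theorem there are powers $K$ of $k$ and $L$ of $l$ with $2<L/K<2+1/T!$. Put
$$g=\gcd(K,L),\qquad q=T!\,g.$$
Since $g$ divides $L-2K$, we have $g<K/T!$, and so $Tg\leq q<K<L$.

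Let $X$ be a large class of $a$, and let $u$ be the common value of the blocks $a[x,K]$ for $x\in X$. It suffices to show that $u$ has period $q$. Indeed, as $q<K$, this gives $a(n+q)=a(n)$ throughout $[xK,(x+1)K)$ for every $x$ in a large class, and hence for almost all $x$.

After removing a null set from $X$, we may assume that every $x\in X$ satisfies $xK\geq L$ and that $a$ and $b$ agree on $[xK,(x+2)K)$. For $x\in X$ write
$$xK=yL+r,\qquad y\in\NN,\quad 0\leq r<L.$$
Since $r+2K<2L$, the word $u$ occurs in the block $b[y,L]$ at position $r$.

Two values of $x$ give the same $r$ exactly when they are congruent modulo $L/g$. As $\bar d(X)>1/M$, the set $X$ meets more than $L/(gM)$ residue classes modulo $L/g$, so $r$ takes more than $L/(gM)$ values. On the other hand, the number of values taken by the pair
$$\bigl(\text{the class of $b$ containing $y$},\ \lfloor r/(Tg)\rfloor\bigr)$$
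is at most $M\lceil L/(Tg)\rceil\leq 2ML/(Tg)=L/(gM)$. Hence two elements of $X$ give the same pair but different remainders $r<r'$.

By Lemma \ref{lem:classes}, the two corresponding blocks of $b$ are the same word. This word contains $u$ at both positions $r$ and $r'$, so $u$ has period $r'-r$. Finally, $r'-r$ is a multiple of $g$ smaller than $Tg$, and so it divides $q$.
\end{proof}

It remains to check that the periodic sequences supplied by Lemma \ref{lem:scales} are all equal.

\begin{proof}[Proof of the Main Theorem]
Take $q$ from Lemma \ref{lem:shift}. Since $a=b$ almost everywhere, we also have $b(n+q)=b(n)$ for almost all $n$. Lemma \ref{lem:scales} applied to $a$ gives a power $K>1$ of $k$ and, for almost all $x$, a sequence $c_x$. Applied to $b$, it gives a power $L>1$ of $l$, some $y\in\NN$, and a $q$-periodic sequence $c$ which agrees with $b$ on $[yL^j,(y+2)L^j)$ for all $j\geq1$.

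Fix $x$ for which $c_x$ is defined, and put $\e=1/(x+y)$. As $K$ and $L$ are multiplicatively independent, Kronecker's theorem gives arbitrarily large $i,j$ for which $N=xK^i$ satisfies $yL^j<N<(y+1)L^j$. Then $\e N\leq\min(K^i,L^j)$, and therefore
$$[N,(1+\e)N)\subset[xK^i,(x+2)K^i)\cap[yL^j,(y+2)L^j).$$
On $[N,(1+\e)N)$ we thus have $a=c_x$ and $b=c$. If $c_x\neq c$, then these two sequences differ on a whole residue class modulo $q$, so $a(n)\neq b(n)$ for at least $\e N/q-1$ integers $n<(1+\e)N$. Since $N$ is arbitrarily large, this is impossible when $a=b$ almost everywhere. Hence $c_x=c$.

It follows that $a$ agrees with $c$ on $[xK,(x+2)K)$ for almost all $x$. Thus $a=c$ almost everywhere, and the same holds for $b$.
\end{proof}

\begin{remark*}
The closeness of $L/K$ to $2$ in Lemma \ref{lem:shift} is only a quick way to ensure that $L\geq2K$ and $\gcd(K,L)<K/T!$. If $k$ and $l$ are coprime, any powers with $K>T!$ and $L\geq2K$ will do.
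\end{remark*}

\section{An application}

Since we have not used Cobham's theorem, we may reverse the logical order of \cite{BK20} and derive it from the density version. The \emph{$k$-kernel} of a sequence $f$ is the set of sequences $n\mapsto f(k^in+r)$ with $i\geq0$ and $0\leq r<k^i$. We use the following standard facts \cite[Section 5.4, Theorems 6.6.2 and 6.8.1]. A $k$-automatic sequence has a finite $k$-kernel. The $k$-automatic sequences include the periodic ones, and are closed under termwise operations and under passing to subsequences along arithmetic progressions.

\begin{corollary}[Cobham]
If a sequence $a$ is automatic in two multiplicatively independent bases $k$ and $l$, then $a$ is ultimately periodic.
\end{corollary}

\begin{proof}
By the Main Theorem, $a$ agrees almost everywhere with a periodic sequence $c$. The indicator sequence $f$ of the null set $\{n\mid a(n)\neq c(n)\}$ is both $k$- and $l$-automatic. Consider the sequences
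$$n\mapsto f(k^il^jn+r),\qquad i,j\geq0,\quad 0\leq r<k^il^j.$$
Each lies in the $l$-kernel of a member of the $k$-kernel of $f$. These members are finite in number and $l$-automatic, so there are only finitely many such sequences (compare \cite[Lemma 3.2]{Kon24}). Each vanishes almost everywhere, so all of them vanish at some $x\in\NN$. In other words, $f$ vanishes on $[xk^il^j,(x+1)k^il^j)$ for all $i,j\geq0$.

By Kronecker's theorem, the open real intervals $(xk^il^j,(x+1)k^il^j)$ with $i\geq0$ and $j\in\ZZ$ cover $[1,l]$, and by compactness finitely many of them suffice. Multiplying these by $l^m$, we see that $f$ vanishes on $[l^m,l^{m+1}]$ for all large $m$. Hence $a(n)=c(n)$ for all large $n$.
\end{proof}

\end{document}
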